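\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb C)}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fo}{\mathfrak o}
\newcommand{\R}{\mathbb R}
\newcommand{\Reg}{\mathcal R\mathrm{eg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sign}{sign}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A volume form for compact Lie groups]{A volume form on the $G$--representation space of link groups and its total volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Dubois' volume form on the $\SU$--representation space of a knot group to all links and all compact simply connected Lie groups $G$. For knots we show that it comes from a Casson-type construction. We then settle the question whether the total volume is always finite. For $\SU$ we characterize the knots of finite volume, and we find one hyperbolic knot whose volume is infinite for every $G$. A canonical finite part of the volume always exists.
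\end{abstract}

\maketitle

\section*{Motivation and main ideas}

Casson's invariant is an intersection number of two spaces of $\SU$--representations attached to a Heegaard splitting. Lin~\cite{Lin} adapted this count to knots in 1992. In 2003 Heusener~\cite{He} related it to an orientation of the curve $\Reg(K)$ of irreducible representations whose first twisted cohomology group has dimension one. Dubois~\cite{D1} used plat presentations to refine the orientation to a volume form $\omega^K$. He proved that $\omega^K$ is a knot invariant, is unchanged when $K$ is reversed, and changes sign under mirror image.

Two questions arise. The first is the extension to higher rank, proposed for $\mathrm{SU}(n)$ by Porti~\cite{Po}. The second, raised in~\cite[Section 5.4]{D1}, is whether $\omega^K$ is always integrable. Frohman and Kania-Bartoszynska~\cite{FK} assume integrability in order to recover the $A$--ideal from $\omega^K$.

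Let $G\ne1$ be a compact, connected, simply connected Lie group of rank $r$ with $m$ positive roots. Let $L\subset S^3$ be an ordered oriented link with $\ell$ components, exterior $M_L$ and group $\pi_L$. Write $H^*_\rho$ for cohomology twisted by $\Ad\circ\rho$. We call $\rho\colon\pi_L\to G$ \emph{regular} if $H^0_\rho(M_L)=0$ and $\dim H^1_\rho(M_L)=r\ell$. Let $\Reg_G(L)$ be the space of conjugacy classes of regular representations. Let $\Reg^\circ_G(L)$ be the open subset where the centralizer of the image of each meridian is a maximal torus. For a knot and $G=\SU$, both spaces equal $\Reg(K)$.

\begin{maintheorem}\leavevmode
\begin{enumerate}
\item The space $\Reg_G(L)$ is an orbifold of dimension $r\ell$. It carries a canonical volume form $\omega^L_G$, which is an isotopy invariant. The form takes values in a Euclidean line bundle that is canonically trivial over $\Reg_G^\circ(L)$. There, reversing a component multiplies it by $(-1)^{r+m}$, and taking the mirror image multiplies it by $(-1)^{r+\ell(r+m)}$. For a knot, it is given on $\Reg^\circ_G$ by the Casson-type construction applied to any plat presentation, up to a sign depending only on $G$.
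\item Put $\Vol_G(L)=\int_{\Reg_G(L)}|\omega_G^L|$. For a knot $K$, the volume $\Vol_{\SU}(K)$ is finite if and only if $\dim_{\mathbb C}H^1_\sigma(M_K)=1$ for every non-abelian $\sigma\colon\pi_K\to\SL$ which is a limit of conjugates of regular $\SU$--representations.
\item There is a hyperbolic knot $K$ with $\Vol_G(K)=\infty$ for every $G$. Moreover $\Vol_{\SU}(9_6)=\infty$.
\item For all $G$ and $L$, the integral $\Vol_G(L)$ has a canonical finite part. It is a link invariant, and equals $\Vol_G(L)$ when the latter is finite.
\end{enumerate}
\end{maintheorem}

For knots and $G=\SU$, part (1) is the Main Theorem of~\cite{D1}; see Remark~\ref{normalisation} for the normalisation. We define the form by Turaev's sign-refined torsion~\cite{Tu}, following the idea of~\cite{D2}. Adjoint torsion in higher rank is already available: as a function in Porti~\cite{Po} and Ishibashi--Mizuno~\cite{IM}, and on derived stacks in Naef--Safronov~\cite{NS}. What (1) adds to these works is the Casson-type description, with its sign and its symmetries.

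The closest precedent for (2) is due to B\'enard~\cite{Be}. For reduced one-dimensional $\SL$--character varieties, he computed the poles of the torsion form at irreducible characters, and showed that simple roots of the Alexander polynomial give no pole. Part (2) needs no hypothesis on the character variety or on the roots. The proof of (3) rests on a connected sum formula which corrects that of~\cite[Section 5.2]{D1}. We do not obtain a criterion like (2) in higher rank or for links.

\subsection*{Organization}
Sections~\ref{prelim} and~\ref{regularity} fix notation and discuss regularity. The form is constructed in Section~\ref{construction} and shown to be invariant in Section~\ref{invariance}. Section~\ref{properties} completes the proof of (1), gives the connected sum formula and treats the knot $9_6$. Parts (2)--(4) are proved in Section~\ref{volume}.

\section{Preliminaries}\label{prelim}

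\subsection{Volume forms}
A single letter will often denote a tuple of vectors. Given an exact sequence $0\to E'\to E\to E''\to0$ and volume forms $w,w''$ on $E,E''$, we define a volume form on $E'$ by
\[
(w/w'')(x)=w(x,y)/w''(\bar y),
\]
where $y$ lifts a basis $\bar y$ of $E''$. We write $w^k$ for the product form on $E^{\oplus k}$, and $\det E$ for the top exterior power.

\subsection{Some notation}
Fix an invariant inner product on the Lie algebra $\g$ of $G$. Its dimension $d=r+2m$ has the parity of $r$. Fix a maximal torus $T$, with Lie algebra $\ft$ and open fundamental alcove $A\subset\ft$. Let $v,\nu,\eta$ be invariant unit volume forms on $\ft$, $G/T$, $G$, with $\eta=v\wedge\nu$ at the identity. Tangent spaces of $G$ are identified with $\g$ by right translation.

We use two classical facts about simply connected $G$. First, two commuting elements lie in a common maximal torus. Second, the map
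\[
A\times G/T\to G,\qquad(\theta,gT)\mapsto g\exp(\theta)g^{-1},
\]
is a diffeomorphism onto the set of elements whose centralizer is a maximal torus. We call these elements \emph{generic}. The map pulls $\eta$ back to $J(\theta)\,v\wedge\nu$ with $J>0$. For $\SU$ we take $\langle x,y\rangle=-\frac12\Tr(xy)$, $A=(0,\pi)$ and $v=d\theta$.

\subsection{Representation spaces of link groups}
Write $M=M_L$. Let $\Sigma_1,\dots,\Sigma_\ell$ be the boundary tori, with the boundary orientation. Let $\mu_i,\lambda_i$ be the oriented meridians and longitudes.

Decompose $M$ into one $0$--handle, $N$ one-handles and $N-1$ two-handles. We call the resulting presentation of $\pi_L$ a \emph{handle presentation}. It exhibits $R=\mathrm{Hom}(\pi_L,G)$ as a compact real algebraic subset of $G^N$. The cohomology $H^*_\rho(M)$ is that of the complex
\[
C^0=\g\xrightarrow{\ \delta^0\ }C^1=\g^N\xrightarrow{\ \delta^1\ }C^2=\g^{N-1},
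\]
where $\delta^0$ is the derivative of conjugation and $\delta^1$ is the derivative of the relators. We write $Z^i,B^i$ for cocycles and coboundaries. We call $\rho$ \emph{irreducible} if $H^0_\rho(M)=0$.

\section{Notion of regularity}\label{regularity}

\subsection{Restriction to the boundary}\label{boundary}
Let $\rho$ be irreducible. Put $\ft_i=H^0_\rho(\Sigma_i)\subset\g$ and $\ft_\rho=\bigoplus_i\ft_i$. Each $\ft_i$ contains a Cartan subalgebra. Evaluating a $2$--cochain on each $\Sigma_i$ and projecting orthogonally to $\ft_i$ defines a map
\[
\beta\colon C^2\to H^2_\rho(M)\to H^2_\rho(\partial M)\cong\ft_\rho .
\]
It is onto, because $H^3_\rho(M,\partial M)\cong H^0_\rho(M)^*=0$. Since $\chi(M)=0$, we have
\[
\dim H^1_\rho(M)=\dim H^2_\rho(M)\ge\dim\ft_\rho\ge r\ell.
\]
By Poincar\'e duality, the image of $H^1_\rho(M)$ in $H^1_\rho(\partial M)$ has dimension $\dim\ft_\rho$. Hence, if $\rho$ is regular, each $\ft_i$ is a Cartan subalgebra, $\beta$ induces an isomorphism $H^2_\rho(M)\cong\ft_\rho$, and $H^1_\rho(M)$ injects into $H^1_\rho(\partial M)$. By semicontinuity, regularity is an open condition.

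\subsection{Regular representations}
The idea of the next proof, that obstructions are detected on the boundary, is taken from Heusener--Porti--Su\'arez~\cite{HPS}.

\begin{prop}\label{smooth}
Near a regular $\rho$, the set $R$ is an analytic manifold with tangent space $Z^1$. Thus $\Reg_G(L)$ is an orbifold with tangent spaces $H^1_\rho(M)$. Near $\rho$, each peripheral subgroup can be conjugated analytically into a fixed maximal torus.
\end{prop}

\begin{proof}
Let $T_i=\exp\ft_i$. Near $(\rho(\mu_i),\rho(\lambda_i))\in T_i^2$, write $\log[a,b]=c'+c''$ with $c'\in\ft_i$ and $c''\in\ft_i^\perp$. At this point the derivative of $\log[a,b]$ has image $\ft_i^\perp$. So $c''$ is a submersion, and $\{c''=0\}$ has dimension $d+r$. The conjugation map $G/T_i\times T_i^2\to G^2$ is an immersion at this point, from a manifold of the same dimension. It therefore parametrizes $\{c''=0\}$ locally, which proves the last assertion. It also shows that $c'$ vanishes on $\{c''=0\}$. As $Dc'=0$ at the point, we get $|c'|=o(|c''|)$.

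Near $\rho\in G^N$, let $F$ be the tuple of logarithms of the relators. The set $Y=\{F\in(B^2)^\perp\}$ is locally an analytic manifold containing $R$, with tangent space $Z^1$. The torus $\Sigma_i$ expresses $[\mu_i,\lambda_i]$, in the free group, as a product of conjugates of the relators and their inverses. Consequently, as $y\to\rho$, the logarithms of these commutators are $O(|F(y)|)$, and their $\ft_\rho$--component is $\beta F(y)+o(|F(y)|)$. The first paragraph now gives $\beta F(y)=o(|F(y)|)$. But $\beta$ is injective on $(B^2)^\perp$. So $F=0$ on $Y$ near $\rho$, and $Y=R$ locally. Finally, $G$ acts on irreducible representations with finite stabilizers.
\end{proof}

\section{Construction of the volume form}\label{construction}

\subsection{Definition}
Consider first the untwisted coboundary $\partial\colon\R^N\to\R^{N-1}$. Let $h_0$ be the cocycles dual to $\mu_1,\dots,\mu_\ell$, and complete them by $b_0$ to a basis of $\R^N$. Let $k_0$ represent the basis of $H^2(M;\R)$ dual to $\Sigma_1,\dots,\Sigma_{\ell-1}$. Put
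\[
\fo=\sign\bigl(\det(h_0,b_0)/\det(k_0,\partial b_0)\bigr).
\]

Let $\rho$ be irreducible and let $e$ be a basis of $\g$ with $\eta(e)=1$. Let $h,k$ represent bases of $H^1_\rho(M)$, $H^2_\rho(M)$, and let $b$ be a basis of a complement of $Z^1$. Define an isomorphism $\tau_\rho\colon\det H^1_\rho(M)\to\det H^2_\rho(M)$ by
\begin{equation}\label{tau}
\tau_\rho(h)=\fo^{\,d}\;\frac{\eta^N(\delta^0e,h,b)}{\eta^{N-1}(k,\delta^1b)}\;[k].
\end{equation}
It does not depend on $e,b,k$ or on the representatives. Nor does it depend on $\eta$. It is invariant under conjugation because $\det\Ad=1$.

For regular $\rho$ we set
\[
\omega^L_G=(\det\beta)\circ\tau_\rho .
\]
The ranks of $\delta^0,\delta^1$ are constant on the regular set. So this is a nowhere vanishing analytic $r\ell$--form on $\Reg_G(L)$, with values in the Euclidean line bundle $\det\ft_\rho$. Its norm $|\omega^L_G|$ is a positive density. If $\rho(\mu_i)=g\exp(\theta)g^{-1}$ with $\theta\in A$, then $\Ad_g\colon\ft\to\ft_i$ does not depend on the choice of $g$. Thus $v^\ell$ trivializes $\det\ft_\rho$ over $\Reg^\circ_G(L)$.

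Put $p=(N-1)d-r\ell$, the rank of $\delta^1$ at regular points. Choose $b$ orthonormal in $(Z^1)^\perp$ and $k$ orthonormal in $(B^2)^\perp$. Then \eqref{tau} gives
\begin{equation}\label{norm}
|\omega^L_G(h)|=\frac{\|\delta^0e\wedge h\|\;\|\wedge^{r\ell}\beta\|}{\|\wedge^p\delta^1\|}.
\end{equation}

\subsection{Plat presentations}
A $2n$--plat presentation of a knot $K$ splits $M=B_1\cup_SB_2$ along a sphere with $2n$ holes, which we orient as part of $\partial B_1$. Each $\pi_1(B_i)$ is free on $n$ oriented meridians, and
\[
\pi_1(S)=\langle u_1,\dots,u_{2n}\mid \Pi\rangle,\qquad \Pi=u_1^{\varepsilon_1}\cdots u_{2n}^{\varepsilon_{2n}}.
\]
Here the $u_j$ are oriented meridians, and the $u_j^{\varepsilon_j}$ represent the oriented components of $\partial S$.

We consider representations sending all generators to one generic conjugacy class. For $\pi_1(B_i)$ they form the manifold $R_i=A\times(G/T)^n$, with volume form $v_i=v\wedge\nu^n$. For $\pi_1(S)$ they form the set $R_S=\Pi^{-1}(1)\subset A\times(G/T)^{2n}$. At an irreducible point, $\Pi$ is a submersion even with $\theta$ fixed. Indeed, a vector orthogonal to the image of its derivative is fixed by $u_1$, then by $u_2$, and so on. Thus the irreducible part of $R_S$ carries the form $v_S=(v\wedge\nu^{2n})/\eta$.

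Let $\widehat R_i,\widehat R_S$ be the quotients of the irreducible parts by $G$. Contraction with $\delta^0e$ gives them volume forms $\hat v_i,\hat v_S$.

\begin{prop}\label{plat}
Let $\rho$ be irreducible with generic meridian. The sequence
\[
0\to H^1_\rho(M)\to T\widehat R_1\oplus T\widehat R_2\to T\widehat R_S\to0,
\]
whose second map is the difference of the restrictions, is exact if and only if $\rho$ is regular. In that case $(\hat v_1\wedge\hat v_2)/\hat v_S=\pm\omega^K_G$, with a sign depending only on $G$.
\end{prop}

\begin{proof}
Write $\doteq$ for equality up to a sign depending only on $G$. Since $\dim G/T$ is even, the parity of each block of vectors reordered below depends only on $r$.

\emph{Step 1: the complex.} The splitting gives a handle presentation with $2n$ generators. Its relators equate the two images of $u_j$ for $j<2n$. Forgetting the last coordinate identifies $\ker(D\Pi\colon\g^{2n}\to\g)$ with $C^2$. Under this identification $\delta^1$ is the difference of the restrictions to $S$, and
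\[
\eta^{2n-1}=\varepsilon_{2n}^d\,\eta^{2n}/\eta .
\]
In the same way, $\partial$ becomes a map from $\R^{2n}$ onto the kernel of $\psi(y)=\sum\varepsilon_jy_j$. Its kernel is spanned by $h_0=(1,\dots,1)$. Choose integral $b_0,c_0$ with $\det(h_0,b_0)=1$ and $\psi(c_0)=1$. Since $H_1(M;\mathbb Z)=\mathbb Z$, we obtain
\[
\det(c_0,\partial b_0)=-\varepsilon_{2n}\fo .
\]

\emph{Step 2: the angles.} Differentiating $\theta$ in each factor gives surjections $\Theta$ from $C^1$ and from $C^2$ to $\ft^{2n}$. Each $u_j$ is conjugate in $\pi_1(B_i)$ to a generator, so $\Theta\delta^1=\partial\Theta$. The torus $\partial M$ meets $S$ in the circles $u_j^{\varepsilon_j}$. Naturality of the Mayer--Vietoris coboundary therefore gives $\beta\doteq\psi\Theta$.

Let $E^1\subset C^1$ be the preimage of the diagonal under $\Theta$, with the form $w_1=v\wedge\nu^{2n}$. Let $E^2\subset C^2$ be the kernel of $\Theta$, with the form $w_2=\nu^{2n}/\eta$. Then $Z^1\subset E^1$, $\delta^1E^1\subset E^2$ and $\dim E^1-\dim E^2=d+r$. So $\rho$ is regular exactly when $\delta^1E^1=E^2$.

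Suppose this holds, and let $f$ be a basis of $\ft$ with $v(f)=1$. In \eqref{tau} take $b=(b',b'')$, where $(\delta^0e,h,b')$ is a basis of $E^1$ and $\Theta b''=b_0\otimes f$. Take $k$ with $\Theta k=c_0\otimes f$. Then $v(\beta k)\doteq1$, and
\begin{align*}
\eta^{2n}(\delta^0e,h,b)&=J^{2n}\,w_1(\delta^0e,h,b'),\\
\eta^{2n-1}(k,\delta^1b)&\doteq\varepsilon_{2n}^d\,J^{2n}\det(c_0,\partial b_0)^r\,w_2(\delta^1b')\doteq\fo^{\,d}J^{2n}\,w_2(\delta^1b').
\end{align*}
Hence $\omega_G^K(h)\doteq(w_1/w_2)(\delta^0e,h)$.

\emph{Step 3: cancellation.} The quotients $(TR_1\oplus TR_2)/E^1$ and $TR_S/E^2$ are identified with $\ft$ by $\theta_1-\theta_2$ and $\theta$. The map $\delta^1$ induces the identity between them. So $w_1/w_2\doteq(v_1\wedge v_2)/v_S$ on $Z^1$. The orbit directions form an exact sequence $0\to\g\to\g\oplus\g\to\g\to0$, in which $\eta^2/\eta\doteq\eta$. Dividing by it gives the stated formula. Neither operation affects exactness.
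\end{proof}

\begin{remark}\label{normalisation}
For $\SU$ this is the construction of~\cite[Section 3]{D1}. There the axes of the $u_j^{\varepsilon_j}$ are used. Exactly $n$ of the $\varepsilon_j$ are negative and the antipodal map reverses $\nu$, which accounts for the factor $(-1)^n$ in~\cite{D1}. Our form $d\theta$ on $A$ is the normalisation of the torus knot formula in~\cite[Section 5.3]{D1} and of~\cite{FK}. Using instead $d(2\cos\theta)$, the differential of the coordinate in~\cite[Section 3.3]{D1}, multiplies the result by $-2\sin\theta$. By Lemma~\ref{angle}, this has no effect on integrability.
\end{remark}

\subsection{A remark on non-regular representations}
Let $\rho$ be irreducible with generic meridians, and let $\mathcal N$ be the kernel of $H^1_\rho(M)\to H^1_\rho(\partial M)$. Duality gives an exact sequence
\[
0\to\mathcal N^*\to H^2_\rho(M)\to\ft_\rho\to0 .
\]
So $\tau_\rho$ yields a non-zero function $Q(h,x)$, linear in $h\in\det(H^1_\rho/\mathcal N)$ and quadratic in $x\in\det\mathcal N$. Its sign orients $H^1_\rho/\mathcal N$. For knots and $\SU$, this extends the orientation to \emph{every} irreducible representation.

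Suppose an open set of such classes is a manifold with tangent spaces $H^1_\rho$. Suppose also that $\mathcal N$ is the vertical bundle of a proper submersion with connected fibers $F$. Then
\[
h\mapsto\sign(Q)\Bigl(\int_F|Q(h,\cdot)|^{1/2}\Bigr)^2
\]
is a canonical volume form on the base. It equals $\omega_G^L$ when the fibers are points. Compare the square root of torsion in~\cite{FK} and the treatment of bending in~\cite{PY}.

\section{Invariance of the volume form}\label{invariance}

The following is Turaev's invariance theorem~\cite{Tu} in our conventions.

\begin{theorem}\label{inv}
The isomorphism $\tau_\rho$ does not depend on the handle presentation. Hence $\omega^L_G$ is an isotopy invariant.
\end{theorem}

\begin{proof}
By the Reidemeister--Singer theorem, any two of our handle decompositions are related by isotopies, handle slides, and births and deaths of cancelling pairs of $1$-- and $2$--handles. We must also allow changes of base paths, of orientations of handles and of their order.

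Slides and changes of base paths act on cochains by products of unipotent block matrices and blocks $\Ad_g$. These have determinant $1$, and so do their untwisted counterparts. Reversing a handle, or exchanging two handles, multiplies the fraction in \eqref{tau} by $(-1)^d$ and changes the sign of $\fo$. A birth adds a last summand $\mathrm{id}\colon\g\to\g$ to $\delta^1$. We append its basis to $b$, do the same for $b_0$, and neither factor changes. All these operations respect the identification of the cohomology with that of $M$.
\end{proof}

\section{Some properties and applications}\label{properties}

\subsection{Basic properties}

\begin{prop}\label{signs}
On $\Reg_G^\circ(L)$, reversing one component multiplies $\omega_G^L$ by $(-1)^{r+m}$. Taking the mirror image multiplies it by $(-1)^{r+\ell(r+m)}$.
\end{prop}

\begin{proof}
Inverting $\mu_i$ changes the sign of $\fo$, which contributes $(-1)^r$. It also replaces $\theta$ by $-w_0\theta$, where $w_0$ is the longest element of the Weyl group. So it composes $\ft\to\ft_i$ with $w_0$, whose determinant is $(-1)^m$.

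Now reverse the orientations of $S^3$ and of all components. The meridians are unchanged and the $\Sigma_i$ are reversed. Thus $\det\beta$ changes by $(-1)^{r\ell}$ and $\fo^{\,d}$ by $(-1)^{r(\ell-1)}$, for a total of $(-1)^r$. Restoring the orientations of the $\ell$ components gives the mirror formula.
\end{proof}

With Propositions~\ref{smooth} and~\ref{plat} and Theorem~\ref{inv}, this proves part (1) of the Main Theorem.

\subsection{A connected sum formula}
Let $K=K_1\sharp K_2$, and let $\kappa\colon\pi_K\to\pi_{K_1}$ be the epimorphism which abelianizes $\pi_{K_2}$. Normalize the Alexander polynomial by $\Delta_{K_2}(1)=1$. If $\rho(\mu)$ is conjugate to $x\in T$, put
\[
D(\rho)=\det\Delta_{K_2}(\Ad\rho(\mu))=\prod_{\alpha>0}|\Delta_{K_2}(\alpha(x))|^2 ,
\]
where the roots $\alpha$ are viewed as characters of $T$.

\begin{prop}\label{sum}
Let $[\rho]\in\Reg_G(K_1)$. Then $\rho\circ\kappa$ is regular if and only if $D(\rho)\ne0$. The resulting map $\iota\colon\{D\neq0\}\to\Reg_G(K)$ is an open embedding, and
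\[
\iota^*\omega_G^{K}=\omega_G^{K_1}/D .
\]
\end{prop}

\begin{proof}
The Wirtinger presentation of a long knot diagram is a handle presentation. Concatenate such diagrams for $K_1$ and $K_2$, and let $\mu$ be the generator of the common arc. The presentation of $\pi_K$ is that of $\pi_{K_1}$ with further generators $y_1,\dots,y_q$ and $q$ further relators. The Fox matrix $W(t)$ of these relators with respect to the $y_j$, after abelianization, has determinant $\varepsilon t^a\Delta_{K_2}(t)$ with $\varepsilon=\pm1$.

Sending each $y_j$ to $\mu$ retracts one presentation complex onto the other. On $1$-- and $2$--cochains this induces
\[
\kappa^*u=(u,u(\mu),\dots,u(\mu)),\qquad\kappa^*c=(c,0).
\]
So the complex of $K$ is the direct sum of that of $K_1$ and of $W(\Ad\rho(\mu))\colon\g^q\to\g^q$. The last map has determinant $\varepsilon^dD(\rho)$. This proves the first assertion. Where $D\ne0$, the map $\kappa^*$ is an isomorphism on cocycles. As $\kappa$ is onto, $\iota$ is an open embedding.

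By asphericity, the retraction is homotopic to the usual degree one map $M_K\to M_{K_1}$, which is a homeomorphism on the boundary. So $\kappa^*$ commutes with $\beta$. In \eqref{tau}, apply $\kappa^*$ to $h,k,b$ and append a unit basis of $\g^q$ to $b$. The numerator is unchanged, the denominator is multiplied by $\varepsilon^dD$, and $\fo$ is multiplied by $\varepsilon$.
\end{proof}

For $\SL$, compare the gluing computations of Porti and Yoon~\cite{PY}. The factor $D$ is missing from~\cite[Section 5.2]{D1}, and the additivity of volume deduced in~\cite[Section 5.4]{D1} fails.

\begin{example}\label{granny}
For the trefoil, $|\omega|=2|d\theta|$ on $\pi/6<\theta<5\pi/6$, so the volume is $4\pi/3$ (see~\cite{D1,FK}). For a sum $K$ of two trefoils,
\[
\Vol_{\SU}(K)\ge\int_{\pi/6}^{5\pi/6}\frac{2\,d\theta}{(2\cos2\theta-1)^2}=\infty .
\]
Here the divergence occurs at abelian representations.
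\end{example}

\subsection{An explicit computation}
The hyperbolic knot $9_6$ is the two-bridge knot $\mathfrak b(27,5)$. Its group is $\langle a,b\mid wa=bw\rangle$, where $w=a^{e_1}b^{e_2}\cdots b^{e_{26}}$ and $e_i=(-1)^{\lfloor5i/27\rfloor}$, see~\cite{Ri}. Equivalently,
\[
w=Cb^{-1}C^{-1}aCbC^{-1}a^{-1}C,\qquad C=(ab)^3 .
\]
This group maps onto the trefoil group~\cite{ORS}. The intersections of character curves produced by such epimorphisms are studied in~\cite{BC}.

Conjugacy classes of irreducible pairs $(a,b)$ in $\SU$ with equal traces have coordinates $t=\Tr a$ and $z=\Tr ab$, where $t^2-2<z<2$.

\begin{prop}\label{96}
The arc $z=1$, $|t|<\sqrt3$, consists of irreducible representations of $\pi_{9_6}$. They are regular exactly when $t\ne\pm3/2$.
\end{prop}

\begin{proof}
Put $\Psi(x)=xa-bx$. By Cayley--Hamilton, $\Psi(ab)=(z-1)(a-b)$. For $x_0=b^{-1}aba^{-1}$ it follows that
\[
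\Psi(x_0)=b^{-1}\Psi(ab)a^{-1}=(z-1)(a-b).
\]
To first order in $z-1$ we have $-C=1+(z-1)(1-2ab)$. Expanding the five factors $C^{\pm1}$ gives $-w=x_0+(z-1)x_1$ to first order. At $z=1$ we have $aba=bab$, and $x_1$ reduces to
\[
x_1=x_0-2ab\,y,\qquad y=aba^{-2}-2ba^{-1}+(ba^{-1})^2+a^{-1}b .
\]
Let $f=ba-ab$, so that $fa^{-1}=af$. At $z=1$ we find
\[
ya-ay=\bigl(a^3-2a+(t^2-1)a+a^{-1}\bigr)f=(2t^2-5)\,af .
\]
Also $\Psi(aby)=ab(ya-ay)$ and $abaf=b-a$. Hence $\Psi(x_1)=(4t^2-10)(a-b)$, and
\[
wa-bw=(z-1)(9-4t^2)(a-b)+O\bigl((z-1)^2\bigr).
\]
The generators are conjugate, so every cocycle is tangent to $\{\Tr a=\Tr b\}$. Therefore $H^1_\rho$ is the kernel of $(9-4t^2)\,dz$ on the $(t,z)$--plane.
\end{proof}

\section{The volume of $\Reg_G(L)$}\label{volume}

We use the basic facts of semi-algebraic geometry from~\cite{BCR}: semi-algebraic choice, curve selection and Puiseux parametrization.

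\subsection{A finiteness criterion}
In this subsection $G=\SU$ and $K$ is a knot.

\begin{lemma}\label{angle}
On $\Reg(K)$, the trace of the meridian is bounded away from $\pm2$.
\end{lemma}

\begin{proof}
Otherwise a sequence of regular representations converges to one with central meridian, hence to a central one. There $\delta^1$ is onto, because $H^2(M;\R)=0$. Surjectivity is an open condition and fails at regular representations, a contradiction.
\end{proof}

Let $\mathcal C\subset\mathrm{Hom}(\pi_K,\SL)$ be the set of conjugates of regular $\SU$--representations. It is a semi-algebraic manifold, and a principal $\mathrm{PSL}_2(\mathbb C)$--bundle over $\Reg(K)$. A \emph{limit representation} is a point of its closure with non-abelian image. Cohomology is now taken in $\mathfrak{sl}_2(\mathbb C)$.

\begin{theorem}\label{criterion}
The volume $\Vol_{\SU}(K)$ is finite if and only if $\dim_{\mathbb C}H^1_\sigma(M)=1$ for every limit representation $\sigma$.
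\end{theorem}

\begin{proof}
By Lemma~\ref{angle}, on the closure of $\mathcal C$ we can write $\sigma(\mu)=\cos\theta+P\sin\theta$, with $0<\theta<\pi$ and with $P$ traceless and continuous in $\sigma$. So $\beta$ extends continuously, by $\beta(c)=-\frac12\Tr\bigl(P\,c(\partial M)\bigr)$.

Let $\sigma$ be a limit representation. Centralizers of non-zero elements of $\mathfrak{sl}_2(\mathbb C)$ are abelian, so $H^0_\sigma(M)=0$. Hence $\delta^0$ is injective, and $\beta\ne0$ as in Section~\ref{boundary}. Thus $\dim H^1_\sigma(M)\ge1$, with equality exactly when $\wedge^p\delta^1\ne0$ at $\sigma$.

Formula \eqref{tau} is unchanged by complexification and by conjugation in $\SL$. So \eqref{norm} holds on all of $\mathcal C$, with Hermitian norms. Let $\sigma_s$ be an analytic arc, with $\sigma_0$ a limit representation and $\sigma_s\in\mathcal C$ for $s>0$. Let $\gamma(s)$ be its projection to $\Reg(K)$. As $s\to0$, we obtain
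\begin{equation}\label{arc}
|\omega^K(\dot\gamma(s))|\asymp\frac{\operatorname{dist}(\dot\sigma_s,B^1)}{\|\wedge^p\delta^1(\sigma_s)\|},
\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive constants.

\emph{The condition is necessary.} Suppose $\dim H^1_{\sigma_0}>1$ for a limit representation $\sigma_0$. Curve selection gives an arc as above. Take a submanifold of $\SL^N$ through $\sigma_0$ whose tangent space is complementary to $B^1$. Since $\delta^0$ is injective, the inverse function theorem lets us conjugate the arc analytically into this submanifold. The new arc is not constant, because $\sigma_0\notin\mathcal C$. So for some integer $q\ge1$,
\[
|\sigma_s-\sigma_0|\asymp s^q,\qquad\operatorname{dist}(\dot\sigma_s,B^1)\asymp s^{q-1}.
\]
As $\wedge^p\delta^1$ vanishes at $\sigma_0$, the denominator of \eqref{arc} is $O(s^q)$. Hence $|\omega^K(\dot\gamma)|\ge c/s$ for some $c>0$. Some trace function is a non-constant analytic function of $s$, so $\gamma$ is injective for small $s$. The volume is therefore infinite.

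\emph{The condition is sufficient.} Choose a semi-algebraic set of representatives for $\Reg(K)$ in $R$. It is a bounded curve. So it is a finite union of sets $\{\rho_s:0<s\le1\}$ with $\rho_s$ analytic on $[0,1]$. It suffices to bound the form on each arc near $s=0$.

By Lemma~\ref{angle} we may conjugate analytically so that $\rho_s(\mu)$ is diagonal for small $s$. We now rescale, as in Ribet's lemma~\cite{Rib}. On the generators $x_j$, write
\[
\rho_s(x_j)=\begin{pmatrix}a_j&b_j\\-\bar b_j&\bar a_j\end{pmatrix},\qquad
\sigma_s(x_j)=\begin{pmatrix}a_j&s^{-q}b_j\\-s^q\bar b_j&\bar a_j\end{pmatrix},
\]
where $q\ge0$ is the least order of vanishing of the $b_j$ at $s=0$. It is finite by irreducibility. The arc $\sigma_s$ is analytic, and is conjugate to $\rho_s$ for $s>0$. The matrix $\sigma_0(\mu)$ is diagonal and non-central, while some $\sigma_0(x_j)$ is not diagonal. Thus $\sigma_0$ is a limit representation. By hypothesis $\wedge^p\delta^1(\sigma_0)\ne0$, so \eqref{arc} is bounded.
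\end{proof}

This is part (2) of the Main Theorem. With Proposition~\ref{96}, it also gives $\Vol_{\SU}(9_6)=\infty$.

\subsection{Infinite volume for every group}
We need a representation which stays regular in all groups at once. Put $V_j=\mathrm{Sym}^{2j}\mathbb C^2$ and $\theta_0=5\pi/14$.

\begin{lemma}\label{eight}
The figure eight knot group has an analytic arc of irreducible $\SU$--representations $\rho_\theta$, defined near $\theta_0$, with $\Tr\rho_\theta(\mu)=2\cos\theta$. At $\theta_0$ it satisfies $H^0(M;V_j)=0$ and $\dim H^1(M;V_j)=1$ for all $j\ge1$.
\end{lemma}

\begin{proof}
The orbifold with cone angle $2\pi/14$ along this knot is hyperbolic~\cite{HKM}. Its group $\Gamma=\pi_K/\langle\!\langle\mu^{14}\rangle\!\rangle$ is a cocompact lattice in $\mathrm{PSL}_2(\mathbb C)$. Lift the holonomy to $\sigma\colon\pi_K\to\SL$, with $\Tr\sigma(\mu)=2\cos(\pi/14)$. By Zariski density, $H^0(M;V_j)=0$.

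Raghunathan's theorem says that the first cohomology of a closed hyperbolic $3$--manifold with coefficients in $V_j$ vanishes, see~\cite[Corollary 2.2]{MP}. Applying it to a torsion-free subgroup of finite index gives $H^1(\Gamma;V_j)=0$. A class in $H^1(M;V_j)$ that is trivial on $\partial M$ is represented by a cocycle vanishing on $\mu$. This cocycle descends to $\Gamma$, so the class is zero. The peripheral subgroup is diagonalizable and contains a loxodromic element, so $\dim H^1(\partial M;V_j)=2$. By duality, $\dim H^1(M;V_j)=1$.

Apply to $\sigma$ a field automorphism of $\mathbb C$ taking $e^{i\pi/14}$ to $e^{i\theta_0}$. Both are primitive $28$th roots of unity, so one exists. It preserves irreducibility and the dimensions above. For the two standard meridional generators, put $t=\Tr a$ and $z=\Tr ab^{-1}$. The irreducible characters are the solutions, with $z\ne2$, of
\[
(z+2-t^2)(1-z)=1,
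\]
see~\cite{Ri}. For real $t$ with $|t|<1$, this equation has two simple real roots. Both satisfy $t^2-2<z<1$, so both are $\SU$--characters. Since $0<2\cos\theta_0<1$, our Galois conjugate lies on one of these two arcs.
\end{proof}

\begin{prop}\label{composite}
The knot $4_1\sharp7_1$ has infinite volume for every $G$.
\end{prop}

\begin{proof}
Let $\phi\colon\SU\to G$ be a principal homomorphism taking diagonal matrices into $T$. By Kostant~\cite{Ko}, $\g\otimes\mathbb C$ is a sum of $r$ modules $V_j$ with $j\ge1$. So $\phi\rho_{\theta_0}$ is regular by Lemma~\ref{eight}.

Work in a small orbifold chart of $\Reg_G(4_1)$ around this point. By Proposition~\ref{smooth}, the meridian is conjugate there to an analytic function $x$ with values in $T$. We may assume $x(\phi\rho_\theta)=\phi(\mathrm{diag}(e^{i\theta},e^{-i\theta}))$. Along this arc, each root takes the value $e^{2ij\theta}$ for some integer $j\neq0$, and $j=1$ for some root $\alpha$. Hence $y=\arg\alpha(x)-2\theta_0$ is part of a local coordinate system.

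Take $K_2=7_1$ in Proposition~\ref{sum}. Its Alexander polynomial $(t^7+1)/(t+1)$ vanishes at $e^{2i\theta_0}$. Thus $0\le D\le cy^2$ on the chart, for some $c>0$. The function $D$ is analytic and does not vanish identically along the arc, so its zero set has measure zero. Integrating over the chart, we find that $|\omega_G^{4_1}|/D\ge|\omega_G^{4_1}|/(cy^2)$ has infinite integral. Proposition~\ref{sum} concludes the proof.
\end{proof}

\begin{theorem}
There is a hyperbolic knot whose volume is infinite for every $G$.
\end{theorem}

\begin{proof}
We use Kawauchi's imitation theorem~\cite{Ka1,Ka2}. For every knot $K$, it provides a hyperbolic knot $K'$ and a map $q\colon M_{K'}\to M_K$ with two properties. It restricts to a diffeomorphism of the boundaries, and it induces an epimorphism of groups with perfect kernel. Take $K=4_1\sharp7_1$.

With coefficients in $\mathbb Z[\pi_K]$, the homology kernels of $q$ vanish in degrees $0$ and $1$. As $q$ has degree $\pm1$, Poincar\'e duality shows that they vanish in all degrees. So the algebraic mapping cone of $q$ is a finite, free, contractible complex over $\mathbb Z[\pi_K]$.

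It follows that $q^*$ is an isomorphism on twisted cohomology for every $\rho\in\mathrm{Hom}(\pi_K,G)$. Hence $q$ induces an open embedding $\iota\colon\Reg_G(K)\to\Reg_G(K')$. Moreover $q^*$ commutes with $\beta$ up to sign. By multiplicativity of torsion~\cite[Theorem 3.2]{Mi},
\[
|\iota^*\omega_G^{K'}|=u\,|\omega_G^K|,
\]
where $u(\rho)^{\pm1}$ is the absolute torsion of the twisted cone. This cone is acyclic for every $\rho$. So $u$ is continuous and positive on the compact space $\mathrm{Hom}(\pi_K,G)$, and has a positive minimum. Proposition~\ref{composite} now gives $\Vol_G(K')=\infty$.
\end{proof}

This completes the proof of part (3).

\subsection{The finite part of the volume}
At a regular $\rho$, evaluation on meridians and longitudes embeds $H^1_\rho(M)$ in $H^1_\rho(\partial M)\cong\ft_\rho\oplus\ft_\rho$. This defines a canonical Riemannian metric on $\Reg_G(L)$. Let $\mathrm{vol}_\partial$ be its density, and write $|\omega_G^L|=f\,\mathrm{vol}_\partial$.

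\begin{theorem}
There is a unique finite sum $P(\Lambda)=\sum c_{a,j}\Lambda^a(\log\Lambda)^j$, over rationals $a\ge0$ and integers $j\ge0$, such that
\[
\int_{\{f\le\Lambda\}}|\omega^L_G|=P(\Lambda)+o(1)\qquad\text{as }\Lambda\to\infty .
\]
It is a link invariant. The volume is finite if and only if $P$ is constant, and then $\Vol_G(L)=c_{0,0}$.
\end{theorem}

\begin{proof}
Choosing a conjugation of each peripheral subgroup into $T$, modulo $T$, defines a finite covering of $\Reg_G(L)$. The meridians and longitudes immerse it isometrically in the flat torus $T^{2\ell}$. This immersion is semi-algebraic. So its fibers have uniformly bounded cardinality, and its image has finite $r\ell$--dimensional volume. Hence $\mathrm{vol}_\partial$ has finite mass, and each truncated integral is finite.

By \eqref{norm}, both $f$ and $|\omega_G^L|$ are semi-algebraic in semi-algebraic charts. A finite parametric integral of a semi-algebraic function is a polynomial in globally subanalytic functions of the parameter and their logarithms~\cite{CLR,CM}. Each such function of $\Lambda$ has a convergent Puiseux expansion at infinity. We take for $P$ the finitely many terms which do not tend to zero. Uniqueness is clear, and invariance follows from Theorem~\ref{inv}. The last assertion follows by monotone convergence.
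\end{proof}

The coefficient $c_{0,0}$ is the finite part announced in (4).

\end{document}
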